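\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\G}{\mathbf{G}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\setlist[enumerate]{label=(\roman*),itemsep=3pt}
\title{A Chv\'atal--Erd\H{o}s-type theorem for rainbow pancyclicity\\ in graph systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the Chv\'atal--Erd\H{o}s theorem to graph systems, in the pancyclic
form suggested by Bondy's meta-conjecture. For a system
$\G=(G_1,\ldots,G_n)$ of graphs on the same $n$ vertices, let $\alpha(\G)$ be
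the largest independence number and $\kappa(\G)$ the smallest connectivity of
a member. There is an absolute constant $C$ such that $\G$ has rainbow cycles
of all lengths from $3$ to $n$ whenever
\[
  \kappa(\G)\ge C\alpha(\G).
\]
If $n\ge C\alpha(\G)^3$, then the exact condition $\kappa(\G)\ge\alpha(\G)$
suffices, and so does the mere existence of a rainbow Hamilton cycle.

These hypotheses allow every member to be sparse. The classical argument
survives in a system that has $\alpha(\G)$ spare colors, and the difficulty is
to do without them. We use a four-vertex switch that trades any prescribed
color for any other, and assemble such switches into a color absorber. The
absorber is placed inside highly connected pieces when $n$ is large. Otherwise
it is placed outside a random reservoir, and its size is adapted to the
system.
\end{abstract}

\section{Introduction}

Graphs are finite and have neither loops nor multiple edges. By a \emph{graph
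system} we mean a list $\G=(G_1,\ldots,G_n)$ of graphs, not necessarily
distinct, that share a vertex set $V$ of size $n\ge3$. The indices are called
\emph{colors}. A graph on a subset of $V$ is \emph{rainbow} when its edges can
be given pairwise different colors so that each edge of color $c$ lies in
$G_c$. The system is \emph{rainbow pancyclic} when it has a rainbow $C_\ell$
for all $3\le\ell\le n$. Our two parameters are
\[
  \alpha(\G)=\max_{c\in[n]}\alpha(G_c),\qquad
  \kappa(\G)=\min_{c\in[n]}\kappa(G_c),
\]
where $\alpha$ is the independence number and $\kappa$ the vertex
connectivity.

Chv\'atal and Erd\H{o}s \cite{CE} proved that a graph on at least three
vertices with $\kappa\ge\alpha$ is Hamiltonian. Their condition is implied by
Ore's \cite{Bondy78}, but it also holds for graphs with far fewer edges.
Bondy's work on dense Hamiltonian graphs \cite{Bondy71} led to his
meta-conjecture that natural conditions for Hamiltonicity force
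pancyclicity, with few exceptions. For the independence number, this principle
produced two long lines of research. Jackson and Ordaz \cite{JO} conjectured
that $\kappa>\alpha$ implies pancyclicity. Keevash and Sudakov \cite{KS}
obtained the conclusion from $\kappa\ge600\alpha$, Dragani\'c, Munh\'a Correia
and Sudakov \cite{DMS2} from $\kappa\ge(1+o(1))\alpha$, and Letzter
\cite{Letzter} proved the conjecture for large graphs. In the second line,
Erd\H{o}s \cite{Erdos} showed that a Hamiltonian graph with $n>4\alpha^4$ is
pancyclic. This bound was lowered to $150\alpha^3$ in \cite{KS} and eventually
to $(2+o(1))\alpha^2$ in \cite{DMS1}.

For graph systems, Joos and Kim \cite{JK} established the rainbow version of
Dirac's theorem. Ore's theorem was transferred very recently by Li, Li, Wang
and Wei \cite{LLWW}, by Ma, Guo, Liu and Hong \cite{MGLH}, and by Zhang and
You \cite{ZY}. A Fan-type condition is treated by Chen and Chen \cite{CC}, and
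further results are surveyed in \cite{SWW}.

The meta-conjecture has been tested alongside each of these results. Rainbow
pancyclicity under Dirac-type conditions is due to Cheng, Wang and Zhao
\cite{CWZ} and to Li, Li and Li \cite{LLL}, and under Ore's condition it is
proved in \cite{MGLH}. The starting point of the present paper is the theorem
of Chen and Zhang \cite{CZ}. They show that a system with a rainbow Hamilton
cycle and $\sum_v\min_c d_{G_c}(v)\ge\lceil n^2/2\rceil-1$ is rainbow
pancyclic, unless all members are one balanced complete bipartite graph.

All of these theorems on systems ask for degrees of order $n$. As far as we
know, no analogue of the Chv\'atal--Erd\H{o}s theorem was available, even for
$\alpha(\G)=2$. The literal analogue is in fact false: there is a system with
$n=5$ and $\kappa(\G)=\alpha(\G)=2$ that has no rainbow Hamilton cycle
(Proposition~\ref{prop:five}). We show that it becomes true if we allow a
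constant factor, and that it is true exactly when the independence number is
small compared with $n$. In both cases we obtain every cycle length.

\begin{theorem}[Linear connectivity]\label{thm:linear}
There is an absolute constant $C$ such that every graph system $\G$ with
$\kappa(\G)\ge C\alpha(\G)$ is rainbow pancyclic.
\end{theorem}

\begin{theorem}[The exact condition]\label{thm:cubic}
There is an absolute constant $C_1$ with the following property. A graph
system $\G$ with $n\ge C_1\alpha(\G)^3$ is rainbow pancyclic provided that
\begin{enumerate}
\item $\kappa(\G)\ge\alpha(\G)$, or
\item $\G$ has a rainbow Hamilton cycle.
\end{enumerate}
\end{theorem}

Condition (i) cannot be relaxed to $\kappa(\G)\ge\alpha(\G)-1$, and
Theorem~\ref{thm:linear} is best possible up to the value of $C$. Part (ii) is
the rainbow form of the theorem of Erd\H{o}s. Like the result of \cite{CZ}, it
passes from one rainbow Hamilton cycle to all lengths, but it has no degree
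hypothesis. Theorem~\ref{thm:linear} applies to members with only
$O(n^{3/2}\sqrt{\log n})$ edges. For instance, they may be arbitrarily
relabeled copies of a typical random graph $G(n,p)$, where $p$ is a large
constant multiple of $\sqrt{(\log n)/n}$.

\begin{remark}[Identical members]
When $G_1=\cdots=G_n$, we recover the connectivity theorem and the cubic
theorem of Keevash and Sudakov with larger constants. Nothing new is claimed
for a single graph. The content of our results is that the members may be
unrelated, while a rainbow Hamilton cycle has to use each of them exactly
once.
\end{remark}

\paragraph{Idea of the proof.}
Put $k=\alpha(\G)$. The Chv\'atal--Erd\H{o}s argument lengthens a cycle by
attaching new vertices to it in $k$ places and then finding an edge among the
successors of these places. This works in a system as long as there are about
$k$ spare colors. However, we cannot predict which colors will remain at the
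end, and they must still be used.

We therefore set aside a pool of colors and build an absorber that can take up
any subset of the pool of a given size. Color absorption for dense systems was
developed by Montgomery, M\"uyesser and Pehova \cite{MMP}. Here two members
may have no edge in common, so we connect colors by a four-vertex switch
instead, and arrange the switches along Montgomery's template \cite{Mont}. The
main task is to put the absorber on a cycle without destroying the
connectivity that we need.

When $n\ge C_1k^3$, the pairs that lie in many pool colors split almost all of
$V$ into highly connected pieces. We first fix the few edges that pass between
pieces. This is the only step that uses (i) or (ii), and the absorber is built
afterwards, inside the pieces. When $n<C_1k^3$ and $\kappa(\G)\ge Ck$, a random
reservoir preserves connectivity in every color. We build a rainbow cycle that
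omits $2k$ vertices and then insert these one at a time. Each insertion
consumes one arbitrary leftover color and otherwise affects only the pool. In
both cases the Hamilton cycle contains a short chain of triangles, from which
all lengths $\ell\ge4k$ follow.

Theorem~\ref{thm:cubic} is proved in Section~\ref{sec:cubic} and
Theorem~\ref{thm:linear} in Section~\ref{sec:linear}. Examples and the
remaining range are discussed in Section~\ref{sec:sharp}.

\section{The cubic regime: rerouting and absorption}\label{sec:cubic}

From now on $k=\alpha(\G)$, so any $k+1$ vertices span an edge of every color.
Paths, cycles and matchings are taken in the complete graph on $V$ and may
have uncolored edges. An edge may receive the color $c$ only if it lies in
$G_c$. On an oriented cycle, $x^+$ is the successor of $x$.

A \emph{linear forest} is a union of disjoint paths, single vertices included.
If it has more than $k$ components, choose one end of each. Any prescribed
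color has an edge between two of the chosen ends. We call the addition of such
an edge \emph{merging}.

A \emph{$q$-ladder} is a rainbow path $u_0w_1u_1\cdots w_qu_q$ in which every
chord $u_{i-1}u_i$ is available in the color of $u_{i-1}w_i$. Thus any of the
vertices $w_i$ can be skipped without using a new color. Suppose that the last
vertex $u_q$ has more than $k$ neighbors off the ladder in an unused color.
Then any second unused color has an edge $w_{q+1}u_{q+1}$ among these
neighbors, and we obtain a $(q+1)$-ladder.

\begin{proposition}[The cubic case]\label{prop:cubic}
If $C_1$ is large enough, a system satisfying the hypotheses of
Theorem~\ref{thm:cubic} has a rainbow Hamilton cycle that contains a
$2k$-ladder.
\end{proposition}

The lemmas in the next three subsections do not need these hypotheses, and
they will be used again in Section~\ref{sec:linear}.

\subsection{Extension and linking with spare colors}

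In this subsection the number of colors is arbitrary, and $k$ may be any upper
bound on the independence numbers. The first lemma is the argument of
\cite{CE}, run with a new color at each step. The graph $J$ consists of edges
that need no color.

\begin{lemma}[Extension]\label{lem:extend}
Let $Z$ be a cycle on a proper subset of a set $U\subseteq V$, and let
$M\subseteq E(Z)$ be a matching. Let $J$ be a graph with vertex set $U$ such
that $J-V(Z)$ has $r$ components. Let $B$ be a set of at least $r+k+|M|$
colors such that $G_c[U]$ is $(k+|M|)$-connected for all $c\in B$. Then there
is a cycle $Z'$ in $U$ with $V(Z')\supsetneq V(Z)$ and $M\subseteq E(Z')$ whose
edges outside $E(Z)\cup E(J)$ can be given distinct colors from $B$.
\end{lemma}

\begin{proof}
Put $m=\min\{k+|M|,|V(Z)|\}$. Start with $N=\varnothing$, and let $Q$ be the
vertex set of one component of $J-V(Z)$. While $|N|<m$, take a new color
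$c\in B$. The graph $G_c[U]-N$ is connected and contains a vertex of $Z$, so
it has an edge from $Q$ to some $w\notin Q\cup N$. Record this edge with color
$c$. If $w\in V(Z)$, add $w$ to $N$. Otherwise add the component of $J-V(Z)$
containing $w$ to $Q$. The process uses at most $r-1+m$ colors. At its end,
the recorded edges and the edges of $J$ make $Q$ connected and join each
vertex of $N$ to $Q$. Paths through $Q$ below use only these edges.

If $N=V(Z)$, replace an edge of $Z$ outside $M$ by a path through $Q$.
Otherwise $N$ contains a set $N'$ of $k$ vertices $x$ with $xx^+\notin M$. Fix
$q\in Q$. One more color of $B$ gives an edge inside
$\{q\}\cup\{x^+:x\in N'\}$. If this edge is $qx^+$, replace $xx^+$ by a path
from $x$ through $Q$ to $q$, followed by $qx^+$. If it is $x^+y^+$, delete
$xx^+$ and $yy^+$, and add $x^+y^+$ and an $x$--$y$ path through $Q$.
\end{proof}

We also need a first cycle through $M$. For one graph such cycles were studied
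by Woodall \cite{Woodall} and by H\"aggkvist and Thomassen \cite{HT}. The
following proof uses P\'osa's rotations \cite{Posa} and allows vertices to be
discarded.

\begin{lemma}[Linking]\label{lem:link}
Let $M$ be a nonempty matching on $U\subseteq V$, and let $B$ be a set of
$2|U|$ colors such that $G_c[U]$ is $5|M|$-connected for all $c\in B$. Then
some cycle in $U$ contains $M$ and has its other edges colored distinctly from
$B$.
\end{lemma}

\begin{proof}
Put $m=|M|$ and delete the pairs of $M$ from every $G_c[U]$. These graphs
remain $4m$-connected. Fix $b\in V(M)$. Call a path in $U$ \emph{admissible}
if it starts at $b$ with an edge of $M$, contains every edge of $M$ that it
meets, and has its other edges colored distinctly from $B$. Among admissible
paths ending with an edge of $M$, choose $\Pi$ so that $M_0=M\cap E(\Pi)$ is
largest. Let $r_0$ be its last vertex. Take $z\in V(M)\setminus V(\Pi)$ if
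there is such a vertex, and $z=b$ otherwise.

We shall find an admissible path whose edges from $M$ are exactly $M_0$, and
whose last vertex is joined to $z$ in a color of $B$ not on the path. If
$z\ne b$, appending $z$ and its partner in $M$ contradicts the choice of
$\Pi$. Hence $z=b$ and $M_0=M$, and we obtain the required cycle.

We grow a set $R$ with $R\cap V(M)=\{r_0\}$, starting from $R=\{r_0\}$ and
spending one color of $B$ in each step. The components of $\Pi-(V(M)\cup R)$
are called \emph{gaps}. We maintain the following two properties, which hold
initially.
\begin{enumerate}[label=(\alph*)]
\item There are at most $m$ gaps.
\item Every $r\in R$ is the last vertex of an admissible path $\Pi_r$ in
$V(\Pi)\cup R$ with $M\cap E(\Pi_r)=M_0$. This path contains every gap as a
subpath, and each of its colors occurs on $\Pi$ or has been spent.
\end{enumerate}

Spend a new color $c\in B$ that is not on $\Pi$. Let $T$ consist of $V(M)$ and
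the ends of the gaps, with $z$ and $r_0$ removed. As $|T|<4m$, the graph
$G_c[U]-T$ is connected. It therefore has an edge $rx$ with $r\in R$ and
$x\notin R\cup T$. If $x=z$, we are done. If $x\ne z$ and $x\notin V(\Pi)$,
put $\Pi_x=\Pi_r+rx$ and add $x$ to $R$.

Otherwise $x$ is an interior vertex of a gap $I$. Let $I'$ be the nonempty
part of $I$ that comes after $x$ on $\Pi_r$. Follow $\Pi_r$ from $b$ to $x$,
use the edge $xr$, and then follow $\Pi_r$ backwards to the successor of $x$.
This path ends with $I'$ in reverse order. For $y\in I'$, let $\Pi_y$ be its
initial segment ending at $y$, and add the vertices of $I'$ to $R$. The gap
$I$ shrinks to $I-I'$ and the other gaps are unchanged, so (a) and (b)
persist.

Every step before the last enlarges $R$. Hence there are at most $|U|$ steps.
Since $\Pi$ uses fewer than $|U|$ colors, the colors of $B$ do not run out.
\end{proof}

Taking all colors to be copies of one graph, and applying
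Lemma~\ref{lem:link} followed by Lemma~\ref{lem:extend} with $2k$ in place of
$k$, we get a weak form of a result in \cite{HT}.

\begin{lemma}[One graph]\label{lem:one}
Let $H$ be $10k$-connected with $\alpha(H)\le2k$, and let $M$ be a matching on
$V(H)$ with $1\le|M|\le2k$. Then $H+M$ has a Hamilton cycle containing $M$.
\qed
\end{lemma}

\subsection{Switches and color absorption}

Call a set $U\subseteq V$ \emph{rich} if some $v\in U$ has at least $500k$
neighbors in $U$ in each of at least $n/2$ colors. In one color, the vertices
of $U$ with fewer than $500k$ neighbors in $U$ induce a $500k$-colorable
graph, so there are at most $500k^2$ of them. By averaging,
\begin{equation}\label{eq:rich}
  \text{every set of at least $1000k^2$ vertices is rich.}
\end{equation}

\begin{lemma}[Four-vertex switch]\label{lem:switch}
Let $U$ be rich and let $B$ be a set of at most $n/4$ colors.
\begin{enumerate}
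\item Some pair in $U$ is an edge in at least $100$ colors outside $B$.
\item For any distinct $c,c'\in B$, there are distinct colors $a,b\notin B$ and
distinct vertices $v,x,y,y'\in U$ such that the path $yxvy'$ can be colored
$c,a,b$ and the path $yvxy'$ can be colored $b,a,c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ witness that $U$ is rich, and write $N_b=N_{G_b}(v)\cap U$. At least
$n/4$ colors $b\notin B$ satisfy $|N_b|\ge500k$, and we consider only these.
Some vertex lies in at least $125k$ of the sets $N_b$, which gives (i).

At most $2k$ vertices of $N_b$ have fewer than two $G_c$-neighbors in $N_b$,
and at most $k$ have no $G_{c'}$-neighbor in $N_b$. Call the other vertices of
$N_b$ \emph{usable for $b$}. Since $497k\cdot n/4>n$, some vertex $x$ is
usable for two different colors $a$ and $b$. Choose $y'\in N_b$ with
$xy'\in E(G_{c'})$, and then $y\in N_b\setminus\{y'\}$ with $xy\in E(G_c)$.
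Now $vx\in E(G_a)$ and $vy,vy'\in E(G_b)$, as required.
\end{proof}

The two paths in (ii) have the same ends and the same vertices. Both use $a$
and $b$, and we may decide at any later time whether the third color is $c$ or
$c'$. We call this configuration a \emph{switch for $\{c,c'\}$}, with
\emph{auxiliary colors} $a,b$.

\begin{lemma}[Montgomery {\cite[Lemma 10.7]{Mont}}]\label{lem:template}
There is $h_0$ such that for every $h\ge h_0$ some bipartite graph of maximum
degree at most $100$, with classes $I$ and $J_1\sqcup J_2$ of sizes $|I|=3h$
and $|J_1|=|J_2|=2h$, has the following property. For every $h$-subset $J'$ of
$J_2$, there is a perfect matching between $I$ and $J_1\cup J'$.
\end{lemma}

Let $P$ and $A$ be disjoint sets of colors, and let $0\le g\le|P|$. A
\emph{$(P,g)$-absorber with auxiliary set $A$} is a family of disjoint vertex
sets, called \emph{blocks}, each with two specified ends. It must have the
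following property: for every $g$-subset $P'$ of $P$, each block can be
spanned by a path between its ends so that the union of these paths is rainbow
with color set exactly $A\cup P'$. This union always has $|A|+g$ edges.

\begin{lemma}[Absorber]\label{lem:absorber}
Let $h\ge h_0$, and let $P\subseteq B$ be sets of colors with $|P|\le h$ and
$|B|+2000h\le n/4$. Let $U_1,\ldots,U_t$ be vertex sets of which at least one
is still rich after the deletion of any set of at most $2000h$ vertices. Then,
for each $0\le g\le|P|$, there is a $(P,g)$-absorber on at most $2000h$
vertices whose auxiliary set avoids $B$. Each block has at most four vertices
and lies in a single $U_j$.
\end{lemma}

\begin{proof}
Take the graph of Lemma~\ref{lem:template}. Identify $J_1$ and $h-g$ vertices
of $J_2$ with a set $A_0$ of colors outside $B$. Identify $|P|$ further
vertices of $J_2$ with $P$, and delete the rest of $J_2$. For every $g$-subset
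$P'$ of $P$, there is now a perfect matching between $I$ and $A_0\cup P'$.

Consider the vertices $i\in I$ in turn, and let $c_1,\ldots,c_r$ be the
neighbors of $i$, where $r\le100$. By Lemma~\ref{lem:switch}(i), find a pair
$e_i$ that is an edge in $r$ new colors $d_1,\ldots,d_r$. By
Lemma~\ref{lem:switch}(ii), find a switch for each $\{c_j,d_j\}$. Each time we
use new vertices from a set $U_j$ that is still rich, and new colors outside
$B$. This is possible, since altogether we choose at most $1206h$ vertices and
$903h$ colors. The blocks are the pairs $e_i$ and the switches. The set $A$
consists of $A_0$, all the colors $d_j$, and the auxiliary colors of the
switches.

Given $P'$, take a perfect matching between $I$ and $A_0\cup P'$. If $i$ is
matched to $c_j$, give $e_i$ the color $d_j$, let the $j$th switch of $i$ use
$c_j$, and let its $l$th switch use $d_l$ for every $l\ne j$. Each color of
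$A\cup P'$ is then used exactly once.
\end{proof}

\subsection{Shortening: ladders and short cycles}

The next lemma combines chords that reuse a released color, as in \cite{CZ},
with the coarse and fine length adjustments of \cite{KS,DMS1}.

\begin{lemma}[Shortening]\label{lem:ladder}
If a rainbow Hamilton cycle contains a $2k$-ladder, then $\G$ has a rainbow
$C_\ell$ for all $4k\le\ell\le n$.
\end{lemma}

\begin{proof}
Let $\ell<n$, and skip $w_1$. We get a rainbow $C_{n-1}$ containing a
$(2k-1)$-ladder, and from now on there is always an unused color. As long as
the cycle has length at least $\ell+2k$, it has $2k$ consecutive edges outside
the ladder. The $k+1$ vertices in even positions on this arc span an edge of
an unused color. Using that edge shortens the cycle by an amount between $1$
and $2k-1$. We eventually reach a length in $[\ell,\ell+2k-1]$, and finish by
skipping the right number of vertices $w_i$.
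\end{proof}

Any $2k$ vertices span at least $k$ edges of each color, and they contain
fewer than $2k^2$ pairs. Consequently, for every nonempty set $P$ of colors,
\begin{equation}\label{eq:popular}
  \text{among any $2k$ vertices, some pair is an edge in more than
  $|P|/(2k)$ colors of $P$.}
\end{equation}
We also use a theorem of Keevash and Sudakov \cite[Theorem 1.3]{KS}: a graph
$H$ with $\delta(H)\ge300\alpha(H)$ contains $C_\ell$ for all
$3\le\ell\le\delta(H)/81$.

\begin{lemma}[Short cycles]\label{lem:short}
Suppose that $n\ge3000k^2$, or that every member has minimum degree at least
$3000k$. Then $\G$ has a rainbow $C_\ell$ for all $3\le\ell\le n/(400k)$.
\end{lemma}

\begin{proof}
Put $\mu=n/(2k)$, and let $H$ be the graph of pairs that are edges in at least
$\mu$ colors. By \eqref{eq:popular}, $\alpha(H)<2k$. By Tur\'an's theorem, $H$
has average degree at least $\mu-1$. If $\mu<1500k$, the degree hypothesis
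applies. Counting colored edges at a vertex $v$ then gives
$3000kn\le n\,d_H(v)+n\mu$, so $d_H(v)\ge1500k$. In both cases $H$ has an
induced subgraph of minimum degree at least $\max\{600k,(\mu-1)/2\}$. Since
$3\le\ell\le\mu/200$, the theorem just quoted gives a $C_\ell$ in $H$. Each of
its edges has at least $\mu\ge\ell$ colors, so it can be colored greedily.
\end{proof}

\subsection{Pieces and frames}

Assume the hypotheses of Theorem~\ref{thm:cubic}. In case (ii), fix a colored
rainbow Hamilton cycle $Z_0$. Put
\[
  h=\lfloor n/10^5\rfloor,\qquad \lambda=\frac{h}{4k},\qquad D=10^9k^2.
\]
We choose $C_1$ so large that $h\ge h_0$ and $h\ge20kD$. In particular,
$\lambda\ge5D$. Fix a set $P_0$ of $h$ colors. For $P\subseteq P_0$, let $H_P$
be the graph of pairs that are edges in at least $\lambda$ colors of $P$. By
\eqref{eq:popular}, $\alpha(H_P)<2k$ whenever $|P|\ge h/2$.

\begin{lemma}[Pieces]\label{lem:pieces}
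There are a set $P\subseteq P_0$ and a partition
$V=V_0\sqcup Y_1\sqcup\cdots\sqcup Y_t$, with $1\le t<2k$ and $|V_0|\le4kD$,
such that for $H=H_P$ every $H[Y_j]$ is $D$-connected and
$\sum_j\alpha(H[Y_j])<2k$. In case (ii), no edge of $Z_0$ that meets $V_0$ has
its color in $P$.
\end{lemma}

\begin{proof}
Begin with the single part $V$. We repeatedly discard vertices and split
parts. At each stage, $V_0$ consists of the discarded vertices and of all
parts with at most $D$ vertices. In case (i), $P=P_0$ throughout. In case
(ii), $P$ is $P_0$ minus the colors of the edges of $Z_0$ that meet $V_0$.

Suppose that some part $Y$ has more than $D$ vertices and $H_P[Y]$ is not
$D$-connected. Discard a separator of size less than $D$, and split the rest
of $Y$ into two nonempty parts with no edge of $H_P$ between them. The set
$V_0$ only grows, so $H_P$ only loses edges, and distinct parts remain
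nonadjacent.

After $i\le2k-1$ splits there are $i+1$ parts, and $|V_0|\le(2i+1)D<4kD$.
Hence $|P|\ge h-8kD\ge h/2$ and $\alpha(H_P)<2k$. So there are never $2k$
parts, and the process stops. Let $Y_1,\ldots,Y_t$ be the parts with more than
$D$ vertices. There is at least one, because $n>4kD$.
\end{proof}

The sets $Y_j$ are the \emph{pieces}. A pair is \emph{inner} if it lies inside
a piece, and \emph{outer} otherwise. A \emph{frame} is a cycle whose outer
edges have distinct colors, such that no edge meeting $V_0$ has a color in
$P$. Its inner edges are uncolored and need not belong to any member.

\begin{lemma}[Spanning frame]\label{lem:frame}
There is a spanning frame with at most $9kD$ outer edges, of which at most
$4k^2$ have colors in $P$, such that for each $j$ at most $2k$ of its edges
join $Y_j$ to $V\setminus Y_j$.
\end{lemma}

\begin{proof}
Any cycle on $Y_1$ is a frame. Choose a frame $Z$ with as many vertices as
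possible and, subject to this, as few outer edges as possible. Orient $Z$.

Suppose that two edges $xx^+$ and $yy^+$ both run from $Y_i$ to $Y_j$, where
$i\ne j$. Replacing them by $xy$ and $x^+y^+$ gives a frame with fewer outer
edges. Hence at most $t^2<4k^2$ outer edges miss $V_0$, and there are at most
$2|V_0|+4k^2\le9kD$ outer edges in all. In particular, at least $n/2$ colors
are neither in $P_0$ nor on $Z$.

Next suppose that $k+1$ vertices $x\in Y_j$ have $x^+\notin Y_j$. One of the
unused colors outside $P_0$ has an edge $x^+y^+$ among their successors.
Replacing $xx^+$ and $yy^+$ by this edge and the inner pair $xy$ again lowers
the number of outer edges. So at most $k$ edges leave $Y_j$, and equally many
enter it.

In case (ii), $Z$ is spanning because $Z_0$ gives a spanning frame. In case
(i), suppose that $Z$ is not spanning. Apply Lemma~\ref{lem:extend} with
$U=V$ and $M=\varnothing$, taking for $J$ the graph of inner pairs and for $B$
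the unused colors outside $P_0$. Here $r+k\le|V_0|+t+k\le n/2$, and every
member is $k$-connected. We obtain a longer frame, a contradiction.
\end{proof}

\subsection{Completion of the cubic case}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
Fix $P$, $H$ and the pieces from Lemma~\ref{lem:pieces}, and a frame $Z$ from
Lemma~\ref{lem:frame}. Let $T_j$ be the set of vertices of $Y_j$ that meet an
outer edge of $Z$, so $|T_j|\le2k$. We keep the outer edges and their colors,
and reroute $Z$ inside each piece.

\step{The ladder.}
We build a $2k$-ladder $L$ in $Y_1\setminus T_1$, using colors not on $Z$. At
each stage, every edge of $H$ has at least $\lambda-4k^2-4k\ge\lambda/2$
unused colors in $P$. The last vertex of the ladder has at least $D/2$
$H$-neighbors in $Y_1\setminus T_1$ off the ladder. By averaging, some unused
color of $P$ joins it to at least $(D/2)(\lambda/2)/h=D/(16k)>k$ of them, and
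the ladder can be extended.

Let $P^*$ be the set of colors of $P$ that occur neither on $Z$ nor on $L$.
Every edge of $H$ has at least $\lambda/2$ colors in $P^*$.

\step{A small core in each piece.}
Write $\alpha_j=\alpha(H[Y_j])$. We claim that there is a set
$W_j\subseteq Y_j\setminus(T_j\cup V(L))$ such that
\begin{equation}\label{eq:core}
  |W_j|\le20k\alpha_j+\frac{400k}{D}|Y_j|,\qquad
  H[U]\text{ is $10k$-connected whenever }W_j\subseteq U\subseteq Y_j.
\end{equation}
A connected graph with independence number $a$ has a connected dominating set
of size less than $2a$ \cite{DM}. Indeed, start with one vertex and repeatedly
add a vertex at distance two from the current set, together with a neighbor
joining it to the set. The initial vertex and the vertices added at distance
two are independent.

Choose $S_1,\ldots,S_{10k}$ in turn, where $S_i$ is a connected dominating set
of
\[
  H[Y_j]-\bigl(T_j\cup V(L)\cup S_1\cup\cdots\cup S_{i-1}\bigr)
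\]
of size at most $2\alpha_j$. Let $X_j$ be the union of $T_j$,
$V(L)\cap Y_j$ and all the $S_i$. As $|X_j|\le47k^2\le D/2$, the graphs in the
display are indeed connected. Moreover, every vertex of $X_j$ has at least
$D/2$ $H$-neighbors in $Y_j\setminus X_j$.

Form $R_j$ by keeping each vertex of $Y_j\setminus X_j$ independently with
probability $200k/D$. By Chernoff's bound, a given vertex of $X_j$ has fewer
than $10k$ neighbors in $R_j$ with probability at most $e^{-40k}$. By Markov's
inequality, $|R_j|\le400k|Y_j|/D$ with probability at least $1/2$. So we can
fix $R_j$ of at most this size in which every vertex of $X_j$ has at least
$10k$ neighbors. Put $W_j=R_j\cup S_1\cup\cdots\cup S_{10k}$.

Let $W_j\subseteq U\subseteq Y_j$, and delete fewer than $10k$ vertices from
$U$. Some $S_i$ survives entirely. Every remaining vertex outside $X_j$ has a
neighbor in $S_i$, and every remaining vertex of $X_j$ has a remaining
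neighbor in $R_j$. This proves \eqref{eq:core}.

\step{The absorber.}
Put $Y_j^\circ=Y_j\setminus(T_j\cup W_j)$. Since $|Y_j|>D$, we have
$|Y_j^\circ|\ge|Y_j|/2$. Let $e_j$ be the number of edges of $Z$ inside $Y_j$,
so that $|Y_j|-k\le e_j\le|Y_j|$, and define
\[
  f=\sum_{j=1}^t\bigl(e_j-|Y_j^\circ|+k\bigr).
\]
By \eqref{eq:core} and $n\le2\cdot10^5h$,
\begin{equation}\label{eq:f}
  0\le f\le\sum_j\bigl(|T_j|+|W_j|+k\bigr)
  \le46k^2+\frac{400kn}{D}\le\frac{\lambda}{2}.
\end{equation}

After the deletion of at most $2000h$ vertices, the sets
$Y_j^\circ\setminus V(L)$ still contain at least $n/4$ vertices in total. One
of them then has at least $n/(8k)\ge1000k^2$ vertices, and it is rich by
\eqref{eq:rich}. Let $B$ consist of $P_0$ and the colors on $Z$ and $L$, so
$|B|\le2h$. Lemma~\ref{lem:absorber} gives a $(P^*,|P^*|-f)$-absorber with
auxiliary set $A$ disjoint from $B$, each of whose blocks lies in one of the
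sets $Y_j^\circ\setminus V(L)$. For the moment, represent each block by an
uncolored spanning path between its ends.

\step{Using up the other colors.}
The block paths, the ladder and the remaining single vertices form a spanning
linear forest of each $Y_j^\circ$. It has at least
$(|Y_j^\circ|-4k-1)/4\ge k$ components. We merge it into a linear forest $F_j$
with exactly $k$ components.

Let us count the merging edges. If $Z$ has $o$ outer edges, then
$n=o+\sum_je_j=o+f+\sum_j(|Y_j^\circ|-k)$. The forests $F_j$ therefore have
$n-o-f$ edges in total. Of these, $4k$ lie on $L$ and $|A|+|P^*|-f$ lie in
blocks. So the number of merging edges is
\[
  n-o-4k-|A|-|P^*|.
\]
This is precisely the number of colors that are not on $Z$, not on $L$ and not
in $A\cup P^*$. Since merging works with any prescribed color, we can use each
of these colors exactly once.

\step{Rerouting the pieces.}
Treat $j=1,\ldots,t$ in turn. Delete from the current spanning cycle its
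$e_j>0$ edges inside $Y_j$. What remains has at most $k$ nontrivial
components. They are paths with ends in $T_j$, they cover $V\setminus Y_j$,
and they meet $Y_j$ only in $T_j$. Add the nontrivial paths of $F_j$ to this
family. Let $M_j$ be the matching formed by the pairs of ends of all these
paths, and obtain $U_j$ from $Y_j$ by deleting their interior vertices. Then
$1\le|M_j|\le2k$ and $W_j\subseteq U_j\subseteq Y_j$.

By \eqref{eq:core} and Lemma~\ref{lem:one}, $H[U_j]+M_j$ has a Hamilton cycle
through $M_j$. Replace each edge of $M_j$ by its path. The result is a
spanning cycle that differs from the previous one only in edges inside $Y_j$,
and so it still has $e_j$ such edges. It contains $F_j$, and its other
$e_j-|Y_j^\circ|+k$ edges inside $Y_j$ belong to $H$.

After all pieces have been treated, exactly $f$ uncolored edges lie outside
the blocks, and all of them belong to $H$. By \eqref{eq:f} we can give them
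distinct colors from $P^*$ greedily. The absorber takes the other $|P^*|-f$
colors of $P^*$ together with $A$. The cycle is now rainbow, and it contains
$L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Proposition~\ref{prop:cubic} and Lemma~\ref{lem:ladder} give the lengths from
$4k$ to $n$. As $n\ge3000k^2$, we have $n/(400k)\ge4k$, and
Lemma~\ref{lem:short} gives the rest.
\end{proof}

\section{Linear connectivity at every order}\label{sec:linear}

Let $C$ be sufficiently large in terms of $C_1$ and $h_0$. Put $K=Ck$ and
assume that $\kappa(\G)\ge K$. By Theorem~\ref{thm:cubic}, we may assume that
\begin{equation}\label{eq:range}
  K<n<C_1k^3.
\end{equation}
For any absolute constant $\gamma>0$, we can therefore make $n^2e^{-\gamma K}$
as small as we wish, uniformly in $k$, by increasing $C$. This justifies all
union bounds in this section.

\subsection{A reservoir that is connected in every color}

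Connectivity under vertex sampling was determined in general by Censor-Hillel,
Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{CGGHK}. We borrow their use of
short connectors. The bound on the independence number makes the case that we
need much easier.

\begin{lemma}[Reservoir]\label{lem:reservoir}
There is a set $W\subseteq V$ with $|W|\le n/5$ such that, in every color $c$,
\begin{enumerate}
\item each vertex has at least $K/2$ neighbors outside $W$, and
\item $G_c[U]$ is $5k$-connected whenever $W\subseteq U\subseteq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each vertex in $W$ independently with probability $1/10$. By Chernoff's
bound, the size condition and (i) hold with probability at least $1/2$.

Fix a member $G$. Call a set a \emph{backbone} if it induces a connected
subgraph of $G$ and contains a neighbor of every vertex of $V$. Supersets of
backbones are backbones. Thus (ii) holds for $G$ if $W\setminus T$ is a
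backbone for every set $T$ with $|T|<5k$.

Obtain $W'$ from $W$ by keeping each vertex with probability $1/2$. Then $W'$
is distributed as $W_1\cup W_2$, where $W_1$ and $W_2$ are independent random
sets of the same density $q\ge1/40$. Except with probability at most
$ne^{-K/40}$, every vertex has a neighbor in $W_1$. Fix such a set $W_1$. The
graph $G[W_1]$ has at most $k$ components, so there are fewer than $2^k$
partitions of $W_1$ into two nonempty, mutually nonadjacent sets $X,Y$.

A \emph{connector} for $X,Y$ is a set of at most two vertices outside $W_1$
that forms the interior of an $X$--$Y$ path. Every $X$--$Y$ path contains a
connector. To see this, take its last vertex that lies in $X$ or has a
neighbor in $X$, and note that the next vertex lies in $Y$ or has a neighbor
in $Y$. Since $G$ is $K$-connected, a maximal family of disjoint connectors
has at least $K/2$ members. The probability that none of them is contained in
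$W_2$ is at most $(1-q^2)^{K/2}\le e^{-K/3200}$. If every partition has a
connector in $W_2$, then $W_1\cup W_2$ is a backbone. Hence
\[
  \Pr(W'\text{ is not a backbone})\le ne^{-K/40}+2^ke^{-K/3200}.
\]

Now suppose that $W\setminus T$ is not a backbone for some $T$ with $|T|<5k$.
Conditional on $W$, the set $W'$ avoids $T$ with probability at least
$2^{-5k}$, and in that event $W'$ is not a backbone. So (ii) fails for $G$
with probability at most $2^{5k}(ne^{-K/40}+2^ke^{-K/3200})$. By
\eqref{eq:range}, this is less than $1/(2n)$.
\end{proof}

\subsection{Spending the leftover colors}

The largest absorber that fits into the system may be much smaller than $n$,
for example when a small set meets most edges. In that case the same small set
contains many neighbors of the other vertices. The next proof exploits this
alternative.

\begin{proposition}[The linear case]\label{prop:linear}
The system has a rainbow Hamilton cycle that contains a $2k$-ladder.
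\end{proposition}

\begin{proof}
Take $W$ from Lemma~\ref{lem:reservoir}. By part (i) of that lemma, we can
build a $2k$-ladder $L$ outside $W$. Put $V'=V\setminus(W\cup V(L))$. Then
$|V'|\ge0.7n$, and in every color each vertex has at least $0.4K$ neighbors in
$V'$.

\step{Choosing the scale.}
Let $T\subseteq V'$ be a smallest set for which $V'\setminus T$ is not rich,
and put $m=|T|$. If $m\ge n/2$, put $T^*=V'$ and let $S$ be any $2k$ vertices
of $V'$. If $m<n/2$, put $T^*=T$ and let $S$ be any $2k$ vertices of
$V'\setminus T$.

Call a color \emph{good} for $v\in S$ if $v$ has at least $K/3$ neighbors in
$T^*$ in that color. Every $v\in S$ has at least $n/2$ good colors. This is
clear in the first case. In the second, it holds because $V'\setminus T$ is
not rich and $0.4K-500k\ge K/3$. In both cases $K/3\le|T^*|\le2m$, so
$K/6\le m\le n$.

\step{Insertion sites and the pool.}
Put $\eta=10^{-6}$. Sample the vertices of $T^*\setminus S$ with probability
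$\eta$. By Chernoff's and Markov's inequalities, we obtain a set $X$ with
$|X|\le4\eta m$ in which every $v\in S$ has at least $20k$ neighbors in each
of its good colors. Similarly, sample the colors with probability $\eta K/n$
and then remove those on $L$. We obtain a set $P_1$ with
$|P_1|\le2\eta K\le12\eta m$ that contains at least $10k$ good colors of every
$v\in S$.

By merging, find a rainbow linear forest $F_X$ spanning $X$ with exactly $k$
components, using colors that are neither on $L$ nor in $P_1$. Let $P_2$ be
its set of colors, and put $P=P_1\cup P_2$.

Let $h=\lceil16\eta m\rceil$. Then $h\ge\max\{h_0,|P|\}$ and
$2000h\le m/25$. In particular $|X|+|S|+2000h<m$. By the minimality of $T$,
the set $V'\setminus(X\cup S)$ stays rich after the deletion of at most
$2000h$ vertices. Apply Lemma~\ref{lem:absorber} to this set, with $B$
consisting of $P$ and the colors of $L$. We obtain a $(P,|P_1|)$-absorber with
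auxiliary set $A$.

\step{A cycle that omits only $S$.}
Provisionally let the absorber use the colors $A\cup P_1$. Its paths, together
with $L$ and $F_X$, form a rainbow linear forest on at most $n/10$ vertices.
Merge it, using new colors, into a rainbow linear forest $F$ with at most $k$
components. Note that $F$ avoids $W\cup S$.

Let $M$ be the matching formed by the pairs of ends of the nontrivial paths of
$F$, so $1\le|M|\le k$. Obtain $U$ from $V\setminus S$ by deleting the
interior vertices of these paths. Then $W\subseteq U$ and
\[
  |U|=n-2k-e(F)+|M|.
\]
The set $W\cup V(M)$ has at most $n/4$ vertices, and at least $9n/10$ colors
are not on $F$. By Lemmas~\ref{lem:reservoir}(ii) and~\ref{lem:link}, there is
a cycle $Z$ in $U$ through $M$ whose other edges have distinct colors not on
$F$. For any such cycle, the number of colors on neither $F$ nor $Z$ is
\[
  n-e(F)-\bigl(|V(Z)|-|M|\bigr)=|U\setminus V(Z)|+2k.
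\]
Hence Lemma~\ref{lem:extend}, with $J$ edgeless, applies until $Z$ spans $U$.
Replacing the edges of $M$ by their paths gives a rainbow cycle on
$V\setminus S$ that contains $F$. Exactly $2k$ colors $c_1,\ldots,c_{2k}$ are
unused.

\step{Inserting $S$.}
Uncolor the absorber, which frees $P_1$. Write $S=\{v_1,\ldots,v_{2k}\}$. The
insertion of $v_j$ will delete two edges of $F_X$, and add one edge of color
$c_j$ and two edges with colors from $P_1$.

Call $x\in X$ \emph{intact} if it has degree two in $F_X$ and neither of its
two edges in $F_X$ has been deleted. Before each insertion, at most
$2k+4\cdot2k=10k$ vertices of $X$ fail to be intact, and at most $4k$ colors
of $P_1$ are in use. We can therefore choose greedily $k+1$ intact vertices
that are joined to $v_j$ in distinct unused colors of $P_1$.

Orient the current cycle. The successors of these $k+1$ vertices span an edge
$x^+y^+$ of color $c_j$. As $x$ and $y$ are intact, $xx^+$ and $yy^+$ are edges
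of $F_X$. Delete them, and then add $x^+y^+$ in color $c_j$, and $xv_j$ and
$v_jy$ in their chosen colors. This gives a cycle with the one additional
vertex $v_j$, also when $x$ and $y$ are consecutive. It still contains $L$ and
the absorber paths.

After the last insertion the cycle is spanning. Outside the absorber it uses
every color not in $A\cup P$ exactly once. Each insertion released two colors
of $P$ and took two others, so the remaining edges outside the absorber carry
exactly $|P_2|$ distinct colors of $P$. The absorber takes the other $|P_1|$
colors of $P$ together with $A$, and the cycle becomes rainbow.
\end{proof}

\subsection{Completion of the linear case}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
As noted above, we may assume \eqref{eq:range}. Proposition~\ref{prop:linear}
and Lemmas~\ref{lem:ladder} and~\ref{lem:short} give every length $\ell$
except those with
\[
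  \frac{n}{400k}<\ell<4k.
\]
Such an $\ell$ exceeds $C/400$. Put $q=\lceil\ell/2\rceil\le2k$, and take a
$q$-ladder with ends $u_0$ and $u_q$. After its interior vertices are deleted,
every member is still $K/2$-connected.

Put $d=\lceil2n/K\rceil$. Since $2n/K<800\ell/C$, we have
$d\le\lfloor\ell/2\rfloor$. Choose $d$ colors that are not on the ladder.
Working in the remaining vertex set, let $R_0=\{u_q\}$, and obtain $R_i$ from
$R_{i-1}$ by adding all its neighbors in the $i$th chosen color. By
connectivity, each step adds at least $K/2$ vertices or reaches all remaining
vertices. Hence $u_0\in R_d$, and there is a rainbow $u_q$--$u_0$ path of some
length $d'\le d$ in the chosen colors.

Joining this path to the ladder and skipping vertices $w_i$ gives rainbow
cycles of all lengths from $q+d'$ to $2q+d'$. This interval contains $\ell$.
\end{proof}

\section{Extremal examples and sharpness}\label{sec:sharp}

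The first two examples are classical and have identical members. The second
goes back to Erd\H{o}s; see \cite{KS}. They show that the connectivity bound
in Theorem~\ref{thm:cubic}(i) is exact, and that the exponent $3$ in
Theorem~\ref{thm:cubic}(ii) cannot be replaced by a number smaller than $2$.

\begin{proposition}[Single-graph obstructions]\label{prop:classical}
For $k\ge2$ and $n\ge2k$, there is a system with $\alpha(\G)=k$ and
$\kappa(\G)=k-1$ that has no rainbow Hamilton cycle. For $k\ge3$ and
$n=2k(k-1)$, there is a system with $\alpha(\G)=k$ that has a rainbow Hamilton
cycle but no rainbow $C_{2k-1}$.
\end{proposition}

\begin{proof}
For the first system, let every member be the join of $K_{k-1}$ with a
disjoint union of $k$ nonempty cliques. Deleting $k-1$ vertices leaves $k$
components, so there is no Hamilton cycle. For the second, arrange $k$
disjoint copies of $K_{2k-2}$ cyclically, and join consecutive copies by the
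edges of a matching of size $k$. This graph is Hamiltonian. Each of its cycles
lies in one clique or uses at least two vertices of every clique.
\end{proof}

The next obstruction has no counterpart for a single graph.

\begin{proposition}[Failure of the literal analogue]\label{prop:five}
There is a system with $n=5$ and $\kappa(\G)=\alpha(\G)=2$ that has no rainbow
Hamilton cycle.
\end{proposition}

\begin{proof}
Let $G_1=\cdots=G_4$ be a $5$-cycle, and let $G_5$ be its complement, which is
also a $5$-cycle. Any four edges of $G_1$ form a spanning path whose ends are
adjacent in $G_1$. This path cannot be closed by an edge of $G_5$.
\end{proof}

On the other hand, a few extra colors restore the exact statement at every
order.

\begin{proposition}[Spare colors]\label{prop:spare}
Any $n+k$ graphs on a common set of $n\ge3$ vertices, each $k$-connected and
with independence number at most $k$, have a rainbow Hamilton cycle.
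\end{proposition}

\begin{proof}
If $k=1$, all the graphs are complete. Otherwise each has at least $n$ edges,
so we can greedily choose $n$ distinct edges in distinct colors. They contain
a rainbow cycle. A rainbow cycle that misses $r\ge1$ vertices leaves $r+k$
colors unused, and Lemma~\ref{lem:extend} lengthens it.
\end{proof}

\paragraph{The remaining range.}
We conjecture that $\kappa(\G)\ge\alpha(\G)$ forces a rainbow Hamilton cycle
for all sufficiently large $n$. Theorems~\ref{thm:linear} and~\ref{thm:cubic}
prove this unless
\[
  \alpha(\G)>(n/C_1)^{1/3}\qquad\text{and}\qquad\kappa(\G)<C\alpha(\G).
\]
Our methods do not reach this range. It would also be interesting to know
whether $n\ge C\alpha(\G)^2$ suffices in Theorem~\ref{thm:cubic}(ii), as it
does for a single graph.

\end{document}
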